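# The curvature exponent of Baouendi–Grushin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equip $\mathbb R^n\times\mathbb R^m$ with Lebesgue measure and the distance generated by $\partial_{x_i}$ and $|x|^\alpha\partial_{y_j}$. Albert and Borza found the sharp measure contraction exponent when $\alpha=1$, and when $n=m=1$ and $\alpha\ge1$. We find it for all $n\ge2$, $m\ge1$, $\alpha>0$, and for $n=1$, $m\ge1$, $\alpha\ge4/7$. It equals $n+mM_\alpha$ for an explicit constant $M_\alpha$. We also show that some measure contraction property holds if and only if $n\ge2$ or $\alpha\ge1/2$, and that the formula fails for the $\frac12$-Grushin plane, whose exponent is $7/2$.

## 1. Introduction

Let $n,m\ge1$ and $\alpha>0$. The Baouendi–Grushin space $\mathbb G^{n,m}_\alpha$ is $\mathbb R^n_x\times\mathbb R^m_y$ with Lebesgue measure $\mathcal L$ and the Carnot–Carathéodory distance $d$ of the fields
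$$\partial_{x_1},\dots,\partial_{x_n},\qquad |x|^\alpha\partial_{y_1},\dots,|x|^\alpha\partial_{y_m}.$$
Its *curvature exponent* is the least $N$ for which Ohta's measure contraction property $\mathrm{MCP}(0,N)$ holds [O]. Throughout, we write
$$p=2\alpha,\qquad V(x)=|x|^p,\qquad \Sigma=\{x=0\},\qquad M=M_\alpha=\max_{\tau\ge0}\frac{(p+1)(1+\tau)}{1+\tau^{p+1}}.$$
The maximum exceeds $p+1$ and is attained at some $\tau_*\in(0,1)$. Differentiating there gives
$$M\tau_*^p=1,\qquad M=1+p+p\tau_*. \tag{1}$$
For example, $M_1=4$ and $M_{1/2}=1+\sqrt2$.

### Previous results

Barilari and Rizzi [BR] proved that the classical Grushin plane $\mathbb G^{1,1}_1$ has exponent $5$. The best results known to us are those of Albert and Borza [AB]:

* $\mathbb G^{n,m}_1$ satisfies $\mathrm{MCP}(K,N)$ if and only if $K\le0$ and $N\ge n+4m$.
* For $\alpha\ge1$, $\mathbb G^{1,1}_\alpha$ satisfies $\mathrm{MCP}(K,N)$ if and only if $K\le0$ and $N\ge1+M_\alpha$. This was conjectured by Borza [B].

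Both proofs use explicit geodesics. For $n\ge2$ and general $\alpha$, the geodesics solve a central force problem with no comparable formulas. Albert [A] determined the cut locus for $n=2$, $m=1$, $\alpha>1$.

Outside the two families of [AB], we know of no earlier proof that the exponent is even finite. Finiteness is not automatic: smooth structures without abnormal minimizers can fail every measure contraction property [BoR, RZ].

### New results

**Theorem A.** Let $m\ge1$.

1. Suppose that $n\ge2$ and $\alpha>0$, or that $n=1$ and $\alpha\ge4/7$. Then $\mathbb G^{n,m}_\alpha$ satisfies $\mathrm{MCP}(K,N)$ if and only if
$$K\le0\qquad\text{and}\qquad N\ge n+mM_\alpha .$$
2. If $0<\alpha<1/2$, then $\mathbb G^{1,m}_\alpha$ satisfies $\mathrm{MCP}(K,N)$ for no $K\in\mathbb R$ and no $N<\infty$.
3. If $1/2\le\alpha<4/7$, the exponent of $\mathbb G^{1,m}_\alpha$ is finite and at least $1+mM_\alpha$. The exponent of $\mathbb G^{1,1}_{1/2}$ is $7/2$, which is strictly larger than $1+M_{1/2}=2+\sqrt2$.

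Part 1 contains both theorems of [AB], and its proof uses neither. In the range of part 3, the exponent is the two-variable supremum (11) below, which we evaluate only for $\alpha=1/2$, $m=1$. We do not claim that $4/7$ is the exact threshold for the formula.

The main new tool is the following comparison theorem. For a curve $(x(t),y(t))$, put
$$g(t)=\int_0^tV(x(s))\,ds.$$
A *minimizer* is a constant-speed shortest curve.

**Theorem B.** Let $n\ge2$ and $\alpha>0$. Let $\gamma:[0,1]\to\mathbb G^{n,m}_\alpha\setminus\Sigma$ be the unique minimizer between its endpoints, and assume that these are not conjugate along $\gamma$. Let $J(t)$ be the Jacobian, with respect to $\mathcal L$, of $v\mapsto\exp_{\gamma(0)}(tv)$ at the initial covector of $\gamma$. Then
$$t\longmapsto \frac{J(t)}{t^n\,g(t)^m}$$
is nonincreasing on $(0,1]$. It is constant if $y$ is constant along $\gamma$.

The proof combines the Riccati equation with two test variations. It needs neither explicit geodesics nor the cut locus.

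For integer $\alpha$, the function $|x|^{2\alpha}$ is a sum of squares of monomials, so the structure has a polynomial bracket-generating frame. Its abnormal curves lie in $\Sigma$ and are therefore constant. For such complete structures, [BR, Theorem 9] shows that $\mathrm{MCP}(0,N)$ is equivalent to the Brunn–Minkowski inequality below. Here $Z_t(A,B)$ is the set of time-$t$ points of minimizers from $A$ to $B$.

**Corollary.** Let $\alpha,n,m$ be positive integers and $D=n+m$. The inequality
$$\mathcal L(Z_t(A,B))^{1/D}\ge(1-t)^{N/D}\mathcal L(A)^{1/D}+t^{N/D}\mathcal L(B)^{1/D}$$
holds for all nonempty Borel sets $A,B$ and all $t\in[0,1]$ if and only if $N\ge n+mM_\alpha$.

## 2. Minimizers

The space $\mathbb G^{n,m}_\alpha$ is proper and geodesic, and has the Euclidean topology. Off $\Sigma$ it is Riemannian, with metric $|dx|^2+V^{-1}|dy|^2$.

Let $q_i=(x_i,y_i)$. Minimizing the energy over the $y$-component by Cauchy–Schwarz gives, for every $T>0$,
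$$\frac{d(q_0,q_1)^2}{T}=\min_z\left\{\int_0^T|\dot z|^2\,dt+\frac{|y_1-y_0|^2}{\int_0^TV(z)\,dt}\right\}. \tag{2}$$
The minimum is over $H^1$ paths $z$ from $x_0$ to $x_1$, with $0/0=0$. By the equality case, a minimizer satisfies $\dot y=V(x)w$ for a constant $w\in\mathbb R^m$. If $y_1=y_0$, the unique minimizer is the straight segment. Off $\Sigma$, a unit-speed minimizer is smooth and satisfies
$$\ddot x=-\tfrac12|w|^2\nabla V(x),\qquad |\dot x|^2+|w|^2V(x)=1. \tag{3}$$
The reduction (2), and the use of the radial period as a bound for the cut time, also appear in [A].

**Lemma 1.** Let $(x,y):[0,T]\to\mathbb G^{n,m}_\alpha$ be a unit-speed minimizer with $w\neq0$, and put $r=|x|$.

(a) If $x$ vanishes at some time, then $x$ is $C^1$ and stays on one line through the origin.

(b) Either $r$ is constant, or it continues to an oscillation of least period $P$, and $T\le P$.

(c) $T\,V(x(T))\le M\,g(T)$.

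*Proof.* (a) On each component of $\{t:x(t)\ne0\}$ the angular momentum $x\wedge\dot x$ is constant. It is zero, because $x\to0$ at an end of the component and $|\dot x|\le1$. So $x$ moves on a ray there.

By (3), all components with both ends at zeros of $x$ have the same length. Also, $x$ cannot vanish on an interval, since the curve would be stationary there. Hence the zeros are isolated.

At an interior zero $t_*$ we have $|\dot x|\to1$ and $x(t_*\pm\varepsilon)=\varepsilon e_\pm+o(\varepsilon)$ for unit vectors $e_\pm$. Replace $x$ on $[t_*-\varepsilon,t_*+\varepsilon]$ by its chord. The first term of (2) changes by
$$\tfrac\varepsilon2|e_+-e_-|^2-2\varepsilon+o(\varepsilon),$$
and the second by $O(\varepsilon^{1+p})$. Minimality forces $e_+=-e_-$, which proves (a).

(b) With $\ell=|x\wedge\dot x|$ we have
$$\dot r^2+\ell^2/r^2+|w|^2r^p=1.$$
If $\ell>0$, the effective potential has a single critical point and tends to infinity at $0$ and $\infty$. If $\ell=0$, then by (a) the point $x$ oscillates on a line in the potential $|w|^2V$. Thus $r$ is constant or continues periodically. In the second case it is even about each minimum and increases during the following half period.

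Suppose $T>P$. Choose $[a,a+P]\subset(0,T)$ with $r(a)\ne0$ and $\dot r(a)\ne0$. Since $|x(a)|=|x(a+P)|$, some orthogonal map $O$ exchanges these two vectors. Replace $x(t)$ on $[a,a+P]$ by $Ox(2a+P-t)$. Both integrals in (2) are unchanged, so we obtain another minimizer. Its radial velocity jumps from $\dot r(a)$ to $-\dot r(a)$ at a point off $\Sigma$, which is impossible.

(c) If $r$ is constant, the claim follows from $M>1$. Otherwise, shift time so that $r$ has a minimum at $0$ and the curve is defined on $[-\sigma,s]$, where $0<s\le P$ and $\sigma=T-s$. By (3),
$$(r^2)''=2-(p+2)|w|^2r^p.$$
So $(r^2)'$ is concave on $[0,P/2]$, and it vanishes at $0$. Therefore
$$r(t)^2\ge\int_0^t(r^2)'\ge\tfrac t2(r^2)'(t)$$
on this interval, that is, $t\dot r\le r$. Since $r$ decreases on $[P/2,P]$, the quotient $r(t)/t$ is nonincreasing on all of $(0,P]$. There are three cases.

* If $\sigma\le0$, then $r(t)\ge r(s)t/s\ge r(s)(t+\sigma)/T$ on $[-\sigma,s]$. Hence $\int r^p\ge T r(s)^p/(p+1)$.
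* If $0<\sigma\le s$, then $r(t)\ge r(s)|t|/s$. With $\tau=\sigma/s$ we get
$$\int r^p\ge T r(s)^p\,\frac{1+\tau^{p+1}}{(p+1)(1+\tau)}\ge \frac{T r(s)^p}{M}.$$
* If $\sigma>s$, then $\sigma\le P-s$ by (b), so $r\ge r(s)$ on $[-\sigma,-s]$. Hence
$$\int r^p\ge r(s)^p\Big(\frac{2s}{p+1}+\sigma-s\Big)\ge\frac{Tr(s)^p}{p+1}.$$

Since $M>p+1$, this proves (c). ∎

## 3. A Jacobian criterion

We recall the definition from [O] for $K\le0$. The property $\mathrm{MCP}(K,N)$ requires the following for every point $q_0$ and every Borel set $A$ with $0<\mathcal L(A)<\infty$. There is a probability measure $\Pi$ on minimizers $\gamma:[0,1]\to\mathbb G^{n,m}_\alpha$ starting at $q_0$, with $\gamma(1)$ uniformly distributed in $A$, such that
$$\mathcal L(A)\,(\mathrm{ev}_t)_*\big(\varsigma^t_{K,N}(\operatorname{length}\gamma)\,\Pi\big)\le\mathcal L\qquad(0<t\le1).$$
Here $\mathrm{ev}_t(\gamma)=\gamma(t)$. The coefficient $\varsigma^t_{K,N}(l)$ depends continuously on $Kl^2$, and $\varsigma^t_{0,N}=t^N$.

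A *chart* at $q_0\notin\Sigma$ consists of an $(n+m)$-dimensional manifold $\mathcal D$ and $C^1$ local diffeomorphisms $E_t:\mathcal D\to\mathbb R^{n+m}$, $0<t\le1$, such that:

* $t\mapsto E_t(v)$ is the unique minimizer from $q_0$ to $E_1(v)$;
* the complement of $E_1(\mathcal D)$ is null;
* each $E_t$ is injective outside a null set.

Put $\beta_t(v)=|\det dE_t(v)|/|\det dE_1(v)|$. The following criterion is a variant of those in [BR, AB]. It needs no regularity on $\Sigma$.

**Lemma 2.** Suppose a chart is given at every $q_0\notin\Sigma$. Then $\mathrm{MCP}(K,N)$ holds if and only if $K\le0$ and $\beta_t(v)\ge t^N$ for all $q_0\notin\Sigma$, $v\in\mathcal D$ and $t\in(0,1]$.

*Proof.* The space is unbounded, so $K>0$ is impossible by [O, Theorem 4.3].

Let $K\le0$ and $q_0\notin\Sigma$. Minimizers from $q_0$ are almost everywhere unique, so there is only one candidate for $\Pi$. By change of variables and continuity in $v$, the defining inequality holds for all $A$ exactly when
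$$\beta_t(v)\ge\varsigma^t_{K,N}\big(d(q_0,E_1(v))\big)\qquad\text{for all }v,t.$$

The dilations $(x,y)\mapsto(\varepsilon x,\varepsilon^{1+\alpha}y)$ multiply $d$ by $\varepsilon$ and $\mathcal L$ by a constant. So $\mathrm{MCP}(K,N)$ implies $\mathrm{MCP}(\varepsilon^2K,N)$ for every $\varepsilon>0$. Letting $\varepsilon\to0$ gives $\beta_t\ge t^N$.

Conversely, $\beta_t\ge t^N$ gives the $\mathrm{MCP}(0,N)$ inequality at all base points off $\Sigma$. For $q_0\in\Sigma$, take $q_k\to q_0$ with $q_k\notin\Sigma$. The corresponding measures $\Pi_k$ are tight by Arzelà–Ascoli, since their endpoint distribution is fixed. The required properties pass to a weak limit. Finally, $\mathrm{MCP}(0,N)$ implies $\mathrm{MCP}(K,N)$ for $K\le0$. ∎

## 4. The case $n\ge2$

### 4.1. The chart

Fix $q_0\notin\Sigma$. For a covector $v=(\xi,w)\in\mathbb R^n\times\mathbb R^m$, let $E_t(v)=\exp_{q_0}(tv)$ be the Riemannian geodesic in the complement of $\Sigma$. Let $\mathcal D$ be the set of $v$ for which this geodesic exists on $[0,1]$, is the unique minimizer between its endpoints, and has $dE_1(v)$ invertible.

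As in Riemannian geometry, a proper initial segment of a minimizer avoiding $\Sigma$ is a unique minimizer without conjugate points. Thus $t\mathcal D\subset\mathcal D$ for $0<t\le1$, and each $E_t$ is injective and nonsingular on $\mathcal D$.

The set $\mathcal D$ is open. Indeed, let $v_k\to v\in\mathcal D$. By compactness and uniqueness, any minimizers from $q_0$ to $E_1(v_k)$ converge uniformly to $t\mapsto E_t(v)$. They therefore eventually avoid $\Sigma$, and their initial covectors tend to $v$. Since $E_1$ is injective near $v$, these covectors eventually equal $v_k$. It follows also that $d(q_0,\cdot)^2$ is smooth on $E_1(\mathcal D)$.

The complement of $E_1(\mathcal D)$ is null. Since $n\ge2$, almost every $q_1$ has $x_1\notin\mathbb Rx_0$. All minimizers to such a point avoid $\Sigma$, by Lemma 1(a) or because they are segments. By Rademacher's theorem, $d(q_0,\cdot)$ is differentiable at almost every such point. Its gradient then determines the final velocity, so the minimizer is unique. The critical values of $E_1$ are null by Sard's theorem.

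Thus $(\mathcal D,E_t)$ is a chart.

### 4.2. Proof of Theorem B

Along a geodesic, $x(t)$ depends on $w$ only through $|w|^2$, and $y(t)=y_0+g(t)w$. At $w=0$ this gives
$$dE_t=\operatorname{diag}(tI_n,\ g(t)I_m),\qquad J(t)=t^ng(t)^m. \tag{4}$$

Now let $w\ne0$. By (2), the slice $\mathbb R^n\times(y_0+\mathbb Rw)$ is an isometric copy of $\mathbb G^{n,1}_\alpha$ containing $\gamma$. Variations of $w$ orthogonal to $w$ contribute a diagonal block $g(t)I_{m-1}$ to $dE_t$. So it suffices to treat $m=1$.

Reparametrize $\gamma$ by arclength. The metric is the warped product $|dx|^2+f^2dy^2$, where $f=V^{-1/2}=|x|^{-\alpha}$, and $\mathcal L=f^{-1}\mathrm{vol}$. Put $\rho=d(q_0,\cdot)$. At $\gamma(t)$ define
$$L(t)=\frac1t\Big(\operatorname{Hess}\frac{\rho^2}2-\mathrm{Id}\Big),\qquad \lambda(t)=\frac Vg+\frac{\dot f}f-\frac1t .$$
Here Hess is the Riemannian Hessian, and dots denote derivatives along $\gamma$. The symmetric operator $L$ annihilates $\dot\gamma$ and equals $\operatorname{Hess}\rho-\mathrm{Id}/t$ on $\dot\gamma^\perp$.

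The standard formula for the Jacobian reads
$$\frac{\dot J}J=\frac{n+1}t+\operatorname{tr}L-\frac{\dot f}f=\frac nt+\frac Vg+\delta,\qquad\text{where }\delta=\operatorname{tr}L-\lambda .$$
We must prove that $\delta\le0$.

**Step 1: a differential inequality.** The traced Riccati equation for $\rho$ is
$$\frac d{dt}\operatorname{tr}L+\frac2t\operatorname{tr}L+|L|^2=-\operatorname{Ric}(\dot\gamma,\dot\gamma),$$
where $|L|$ is the Hilbert–Schmidt norm.

Let $W=w^2V$, the squared length of the vertical part of $\dot\gamma$. By (3), $\ddot x=W\nabla f/f$. With $\nabla$ and $\Delta$ denoting Euclidean operators in $x$, the warped product formulas [ON, Chapter 7] give
$$-\operatorname{Ric}(\dot\gamma,\dot\gamma)=\frac{\nabla^2f(\dot x,\dot x)+W\Delta f}{f}=\frac{\ddot f}f+W\Delta\log f=\frac{\ddot f}f-\frac{\alpha(n-2)W}{|x|^2}\le\frac{\ddot f}f .$$

On the other hand, $\dot g=f^{-2}$, so $j=fg$ satisfies $\ddot j/j=\ddot f/f$. Since $\lambda=\dot j/j-1/t$, we get
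$$\dot\lambda+\frac2t\lambda+\lambda^2=\frac{\ddot f}f.$$
Subtracting,
$$\frac d{dt}(t^2\delta)\le t^2\big(\lambda^2-|L|^2\big). \tag{5}$$

For the next two steps, fix a time $T>0$ and put $c=\rho^2/(2T)$. At $\gamma(T)$ the gradient of $c$ is $\dot\gamma(T)$, and $\operatorname{Hess}c=L(T)+\mathrm{Id}/T$. By (2), every path $z$ starting at $x_0$ satisfies
$$c(z(T),\eta)\le\frac12\int_0^T|\dot z|^2\,dt+\frac{(\eta-y_0)^2}{2\int_0^TV(z)\,dt}, \tag{6}$$
with equality for $z=x$, $\eta=y(T)$. We may therefore compare second derivatives of the two sides there.

**Step 2: $L$ has an eigenvalue at most $\lambda$.** Keep $z=x$ in (6) and vary $\eta$. This gives $c_{yy}\le1/g$. The unit vertical field $Y=f^{-1}\partial_y$ has covariant derivative $D_YY=-\nabla f/f$. Hence
$$\operatorname{Hess}c\,(Y,Y)=Vc_{yy}+\frac{\dot f}f\le\frac Vg+\frac{\dot f}f .$$
That is, $\langle LY,Y\rangle\le\lambda$.

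**Step 3: $L$ has at most one positive eigenvalue, counted with multiplicity.** For $e\in\mathbb R^n$, take $z(t)=x(t)+\varepsilon te/T$ and $\eta=y(T)=y_0+wg(T)$ in (6). Straight lines with $y$ constant are geodesics. So differentiating twice in $\varepsilon$ gives
$$\langle Le,e\rangle\le\frac{w^2}{T^2}\,\Phi(e),$$
where
$$\Phi(e)=\frac{(\zeta\cdot e)^2}{g(T)}-\frac12\int_0^Tt^2\,\nabla^2V(x(t))(e,e)\,dt,\qquad \zeta=\int_0^Tt\,\nabla V(x(t))\,dt .$$
With $r=|x|$, set
$$k=\alpha\int_0^Tt^2r^{p-2}\,dt,\qquad \nu(e)=\frac\alpha k\int_0^Tt^2r^{p-4}(x\cdot e)^2\,dt .$$
Computing $\nabla^2V$, and applying Cauchy–Schwarz to $\zeta\cdot e$, we obtain
$$\Phi(e)=\frac{(\zeta\cdot e)^2}{g(T)}-k\big(|e|^2+(p-2)\nu(e)\big),\qquad \frac{(\zeta\cdot e)^2}{g(T)}\le2pk\,\nu(e). \tag{7}$$

The force in (3) is central, so $x(t)$ stays in a two-dimensional subspace $H$, and $\zeta\in H$. Choose an orthonormal basis $e_1,e_2$ of $H$ with $e_2\perp\zeta$. Then $\nu(e_1)+\nu(e_2)=1$. There are two cases.

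* If $\nu(e_1)\le1/(p+2)$, then (7) gives
$$\Phi(e_1)\le k\big((p+2)\nu(e_1)-1\big)\le0.$$
* Otherwise $0\le\nu(e_2)<(p+1)/(p+2)$. Since $(2-p)(p+1)<p+2$, we get $(2-p)\nu(e_2)<1$. Hence
$$\Phi(e_2)=-k\big(1-(2-p)\nu(e_2)\big)<0.$$

Moreover, $\Phi(e'+e'')=\Phi(e')-k|e''|^2$ for $e'\in H$ and $e''\in H^\perp\subset\mathbb R^n$. So for $i=1$ or $i=2$, the quadratic form of $L$ is nonpositive on the $(n-1)$-dimensional space $\mathbb Re_i\oplus H^\perp$.

Since $w\ne0$, this space does not contain $\dot\gamma(T)$, which lies in the kernel of $L$. The form is therefore nonpositive on an $n$-dimensional subspace of the $(n+1)$-dimensional tangent space. This proves the claim.

**Step 4: conclusion.** Suppose that $\delta(t)>0$ at some time $t$. If $\lambda\le0$, Step 2 gives $|L|\ge|\lambda|$. If $\lambda>0$, then $\operatorname{tr}L>\lambda>0$. By Step 3 the largest eigenvalue of $L$ is then at least $\operatorname{tr}L$, so again $|L|\ge|\lambda|$.

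By (5), the function $t^2\delta$ has nonpositive derivative wherever it is positive. It tends to $0$ as $t\downarrow0$, because $L$ and $\lambda$ remain bounded. Hence $\delta\le0$. ∎

### 4.3. Proof of Theorem A for $n\ge2$

Let $v=(\xi,w)\in\mathcal D$ with $w\ne0$. Theorem B and Lemma 1(c), applied to initial segments, give
$$\frac{t\dot J(t)}{J(t)}\le n+m\,\frac{tV(x(t))}{g(t)}\le n+mM .$$
Integrating from $t$ to $1$ yields $\beta_t(v)\ge t^{n+mM}$. By continuity this also holds for $w=0$.

Conversely, suppose that $\beta_t\ge t^N$ always holds. A straight segment avoiding $\Sigma$, with $y$ constant, can be prolonged as a minimizer. So its covector lies in $\mathcal D$. Using (4) and differentiating at $t=1$, we get
$$N\ge n+m\,\frac{V(x_1)}{g(1)}.$$
Let $e$ be a unit vector in $\mathbb R^n$. As $n\ge2$, the segment from $-\tau_*e$ to $e$ is a limit of segments missing the origin. Along these,
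$$\frac{V(x_1)}{g(1)}\longrightarrow\frac{(p+1)(1+\tau_*)}{1+\tau_*^{p+1}}=M .$$
Thus $N\ge n+mM$, and Lemma 2 completes the proof. ∎

## 5. The case $n=1$

Here the term containing $n-2$ in Step 1 has the unfavourable sign, so we use explicit geodesics. The parametrization and the function $G$ below come from [B], and the expansion (12) from [AB]. The critical point argument in §5.3 is new.

### 5.1. A formula for the exponent

Let $S$ be the generalized sine and $C=S'$. Thus $S$ is odd and $C^1$, $C(0)=1$, and
$$C^2+|S|^p=1,\qquad C'=-\alpha|S|^{p-2}S\quad\text{where }S\ne0 .$$
Put
$$\pi_\alpha=2\int_0^1\frac{dx}{\sqrt{1-x^p}}=2\sqrt\pi\,\frac{\Gamma(1+1/p)}{\Gamma(1/2+1/p)} .$$
Then $S$ is positive and strictly concave on $(0,\pi_\alpha)$, and $S(\pi_\alpha-t)=S(t)=-S(t+\pi_\alpha)$.

By symmetry assume $x_0>0$. By (3) and Lemma 1, every minimizer from $q_0$ with $y_1\ne y_0$ has the form
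$$E_t(a,T,e)=\big(R\,S(a+tT),\ y_0+R^{\alpha+1}I(a,a+tT)\,e\big), \tag{8}$$
where $0<a<\pi_\alpha$, $0<T\le\pi_\alpha$, $e\in\mathbb S^{m-1}$, $R=x_0/S(a)$, and
$$I(a,b)=\int_a^b|S|^p=\frac{b-a-S(b)C(b)+S(a)C(a)}{\alpha+1}.$$
The map $(a,b)\mapsto(RS(b),R^{\alpha+1}I(a,b))$ is $C^1$. Direct differentiation shows that its Jacobian is $-R^{\alpha+2}G(a,b)/S(a)$, where
$$G(a,b)=C(a)S(b)-C(b)Q(a,b),\qquad Q(a,b)=S(a)+(b-a)C(a). \tag{9}$$
We have $G(a,a)=0$ and, where $S(b)\ne0$,
$$\partial_bG=\alpha|S(b)|^{p-2}S(b)\,Q(a,b). \tag{10}$$

**Positivity of $G$.** We claim that $G(a,b)>0$ for $0<b-a<\pi_\alpha$. Put $\Theta(t)=S(t)/C(t)-t$. Where the terms are defined,
$$\Theta'=\frac{\alpha|S|^p}{C^2},\qquad G=C(a)C(b)\big(\Theta(b)-\Theta(a)\big).$$
This proves the claim if $C$ has no zero in $[a,b]$. If $C$ has a zero in $(a,b)$, then $C(a)C(b)<0$ and $C$ has no zero in $[b-\pi_\alpha,a]$. So $\Theta(b)=\Theta(b-\pi_\alpha)-\pi_\alpha<\Theta(a)$, and again $G>0$. If $C(a)=0$ or $C(b)=0$, then (9) gives $G=|C(b)|>0$ or $G=|C(a)|>0$, respectively.

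**The chart.** Let $\Omega=\{q_1:|x_1|\ne x_0,\ y_1\ne y_0\}$. Each point of $\Omega$ is reached by a curve (8), since a minimizer exists. Any such curve has $T<\pi_\alpha$, because $T=\pi_\alpha$ gives $x_1=-x_0$. We show that the curve is unique.

Suppose $|x_1|<x_0$. For each $a\in(0,\pi_\alpha)$, the equation $S(b)=(x_1/x_0)S(a)$ has exactly one solution $b(a)\in(a,a+\pi_\alpha)$. It satisfies $C(b(a))\ne0$, so it is $C^1$ in $a$. Since $G\ne0$, the height $R^{\alpha+1}I(a,b(a))$ has nonvanishing derivative and is strictly monotone. This gives uniqueness. If $|x_1|>x_0$, apply the same argument to the reversed curves.

Consequently $\mathcal D=E_1^{-1}(\Omega)$ is a chart: the local diffeomorphism $E_t(a,T,e)=E_1(a,tT,e)$ is injective on $E_t^{-1}(\Omega)$, whose complement is null. The set $\mathcal D$ is dense in the parameter space, and
$$\beta_t=t\,\frac{G(a,a+tT)}{G(a,a+T)}\left(\frac{I(a,a+tT)}{I(a,a+T)}\right)^{m-1}.$$

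So $\beta_t\ge t^N$ always holds exactly when $T^{1-N}G(a,a+T)I(a,a+T)^{m-1}$ is nonincreasing in $T\in(0,\pi_\alpha)$ for every $a$. By Lemma 2, $\mathrm{MCP}(K,N)$ holds if and only if $K\le0$ and $N\ge N_*$, where
$$N_*=\sup\big(1+h+(m-1)\mu\big),\qquad h=\frac{(b-a)\,\partial_bG}{G},\qquad \mu=\frac{(b-a)|S(b)|^p}{I(a,b)} . \tag{11}$$
The supremum is over $0<b-a<\pi_\alpha$ with $S(a)S(b)\ne0$. Both $h$ and $\mu$ are invariant under shifting $a$ and $b$ by $\pi_\alpha$. Lemma 1(c) and continuity give $0\le\mu\le M$.

**Proof of Theorem A(2).** Take $a=\pi_\alpha/2$ and let $b\uparrow\pi_\alpha$. Then $Q=1$ and $G=|C(b)|\to1$. If $p<1$, then $\partial_bG=\alpha S(b)^{p-1}\to\infty$. Hence $N_*=\infty$. ∎

### 5.2. Finiteness for $\alpha\ge1/2$

From now on $p\ge1$ and $T=b-a$.

*Geodesics that do not cross $\Sigma$.* Let $0\le a<b<\pi_\alpha$. On $[a,b]$, both $S$ and its tangent line $Q(a,\cdot)$ are nonnegative and concave. Each is therefore at least $(t-a)/T$ times its value at $b$. Integrating (10) gives $G\ge T\,\partial_bG/(p+1)$. So $h\le p+1<M$.

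*Geodesics that cross $\Sigma$.* After a shift, $a=-\sigma$ and $b=s$, with $\sigma,s>0$ and $T=\sigma+s$. Write
$$S_0=S(\sigma),\quad C_0=C(\sigma),\quad S_1=S(s),\quad C_1=C(s).$$
Then
$$Q=TC_0-S_0,\qquad G=C_0S_1-C_1Q,\qquad h=\frac{\alpha TS_1^{p-1}Q}{G}.$$
If $Q<0$, then $h<0$. So it suffices to study $h$ on
$$\mathcal K=\{(\sigma,s):\ \sigma,s\ge0,\ 0<T\le\pi_\alpha,\ Q\ge0\}.$$
On $\mathcal K$ we have $C_0>0$, and $s>0$ by strict concavity of $S$. On the edge $T=\pi_\alpha$ we have $S_1=S_0$ and $C_1=-C_0$, so $G=\pi_\alpha C_0^2>0$. Hence $h$ extends continuously to all of $\mathcal K$.

As $T\to0$, the expansions $S(t)=t+O(|t|^{p+1})$ and $C(t)=1+O(|t|^p)$ give
$$\partial_tG(-\sigma,t)=\alpha|t|^p+O(T^{2p})\qquad(-\sigma\le t\le s).$$
Integrating, and treating $I$ in the same way, we obtain uniformly
$$h=\frac{(p+1)(\sigma+s)s^p}{\sigma^{p+1}+s^{p+1}}+O(T^p),\qquad \mu=h+O(T^p). \tag{12}$$
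Thus $\limsup_{T\to0}h\le M$. Since $\mathcal K\cup\{(0,0)\}$ is compact, $h$ is bounded above and $N_*<\infty$. Taking $\sigma=\tau_*s\to0$ in (12) gives
$$N_*\ge1+mM. \tag{13}$$

**Proof of Theorem A(3).** It remains to compute $N_*$ for $\alpha=1/2$, $m=1$. Here $\pi_\alpha=4$ and $S(t)=t-t^2/4$ on $[0,4]$. Therefore
$$4Q=4s-2\sigma s-\sigma^2,\qquad 4G=\sigma^2+s^2-\tfrac12\sigma sT,\qquad h=\frac{TQ}{2G}.$$
Expanding, we find
$$4(5G-TQ)=\Big(1-\frac T4\Big)\big(\sigma^2+(2\sigma-s)^2\big)+\frac T4(3\sigma-s)^2\ge0,$$
with equality at $(\sigma,s)=(1,3)$. Hence $\sup h=5/2$ and $N_*=7/2$. ∎

### 5.3. The sharp bound for $\alpha\ge4/7$

By (11), (13) and $\mu\le M$, the following proposition completes the proof of Theorem A(1).

**Proposition 3.** If $\alpha\ge4/7$, then $h\le M$ on $\mathcal K$.

*Proof.* Suppose not. By (12), $h$ attains a maximum larger than $M$ on $\mathcal K$. At the maximum point $Q>0$ and $s>0$. Also $\sigma>0$, since $h\le p+1$ when $\sigma=0$. So the point either lies on the edge $T=\pi_\alpha$ or is an interior critical point.

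**The edge $T=\pi_\alpha$.** There
$$h=\alpha(\pi_\alpha X-F),\qquad\text{where } X=\frac{S_0^{p-1}}{C_0},\quad F=\frac{S_0^p}{C_0^2}.$$
If $p\ge2$, then $X^2\le F$. If $1\le p\le2$, the weighted arithmetic–geometric mean inequality gives
$$S_0^{2p-2}\le\Big(2-\frac2p\Big)S_0^p+\frac2p-1=S_0^p+\Big(\frac1\alpha-1\Big)C_0^2,$$
so $X^2\le F+1/\alpha-1$. In both cases,
$$h\le\alpha(\pi_\alpha X-X^2)+\max(1-\alpha,0)\le\frac{\alpha\pi_\alpha^2}4+\max(1-\alpha,0).$$

Watson's inequality [W] states that
$$\frac{\Gamma(x+1)}{\Gamma(x+1/2)}\le\sqrt{x+1/\pi}\qquad(x\ge0).$$
It gives $\pi_\alpha^2/4\le1+\pi/p$, and hence $h\le\pi/2+\max(\alpha,1)$.

On the other hand, taking $\tau=1/2$ in the definition of $M$ gives $M\ge\frac65(2\alpha+1)$. For $\alpha\ge1$ this exceeds $\pi/2+\alpha$. For $4/7\le\alpha\le1$ it is at least $18/7$, which exceeds $1+\pi/2$ because $\pi<22/7$. So $h<M$ on this edge.

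**Interior critical points.** Introduce
$$\theta=\frac{S_0}Q>0,\qquad \kappa=\frac{TC_1}{S_1},\qquad u=\frac{T^2S_1^{p-2}}h>0,\qquad \omega=\frac{Q^2}{S_1^2}.$$
The definitions of $Q$, $G$ and $h$ give
$$1+\theta=\frac{TC_0}Q=\kappa+\frac{TG}{QS_1}=\kappa+\alpha u. \tag{14}$$
The partial derivatives of $Q$ and $G$ are
$$\partial_sQ=C_0,\quad \partial_\sigma Q=-\alpha TS_0^{p-1},\quad \partial_sG=\alpha S_1^{p-1}Q,\quad \partial_\sigma G=-\alpha S_0^{p-1}(S_1-TC_1).$$
Using the identity $TG-Q(S_1-TC_1)=S_0S_1$, we find
$$T\partial_s\log h=2+\theta+(p-1)\kappa-h,\qquad T\partial_\sigma\log h=1-\frac{hS_0^pS_1^{2-p}}{Q^2}.$$
Both vanish at a critical point. With (14), the first equation gives
$$h=1+p\kappa+\alpha u=1+p+p\theta-\alpha(p-1)u. \tag{15}$$
The second gives
$$h\theta^p=\omega^{1-\alpha},\qquad \frac{T^2S_0^p}{Q^2}=u. \tag{16}$$

The identities $C_i^2+S_i^p=1$ now read
$$\frac{T^2}{Q^2}=(1+\theta)^2+u,\qquad \frac{T^2}{S_1^2}=\kappa^2+hu .$$
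By (14) and (15), the second quantity minus the first equals $\alpha(1-\alpha)u^2$. Consequently
$$\omega=1+\frac{\alpha(1-\alpha)u^2}{(1+\theta)^2+u},\qquad \frac1\omega=1+\frac{\alpha(\alpha-1)u^2}{\kappa^2+hu}. \tag{17}$$

Since $h>M$, comparing (15) with (1) gives $\theta>\tau_*+(p-1)u/2$. Then (16) and $M\tau_*^p=1$ yield
$$\omega^{1-\alpha}=h\theta^p>\Big(1+\frac{(p-1)u}{2\tau_*}\Big)^p. \tag{18}$$

If $\alpha\ge1$, then (17) and $h>2\alpha$ give
$$\omega^{1-\alpha}\le\Big(1+\frac{(\alpha-1)u}2\Big)^{\alpha-1},$$
which contradicts (18).

If $4/7\le\alpha<1$, then (17) and Bernoulli's inequality give
$$\omega^{1-\alpha}\le1+\alpha(1-\alpha)^2u,$$
while the right side of (18) is at least $1+\alpha(p-1)u/\tau_*$. Hence
$$\frac17\le p-1<(1-\alpha)^2\tau_*\le\frac9{49}\,\tau_*,$$
so $\tau_*>7/9$. But $M>2$ and $p<2$ give $\tau_*=M^{-1/p}<2^{-1/2}<7/9$. This contradiction completes the proof. ∎
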